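\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Y}{\mathfrak{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\1}{\mathds{1}}
\newcommand{\hX}{\hat X}
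\newcommand{\hP}{\hat P}
\newcommand{\tC}{\widetilde C}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[]{The Martingale Problem Method without Control Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martingale problem, fixed times of discontinuity, limit theorems, semimartingales, weak-strong convergence, Skorokhod topology, local uniform topology}

\begin{abstract}
We identify weak limits of stochastic processes as solutions to local martingale problems whose test processes are neither continuous on the path space nor uniformly integrable. On the Skorokhod space, we consider test processes which are continuous only when the jumps at times from a given Borel set are kept in place. We find a condition on the jump times that is necessary and sufficient for the martingale problem method to work for this whole class. It replaces the control variables of Criens, Pfaffelhuber and Schmidt. The resulting limit theorems for processes with fixed times of discontinuity cover discrete-time approximations and need no bounds on the semimartingale characteristics.
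\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central step in the proof of a functional limit theorem is to identify the accumulation points of a tight sequence of processes. The \emph{martingale problem method} of Stroock and Varadhan \cite{SV} does so by passing to the limit in the martingale property of certain test processes. It was carried over to Markov processes on Polish spaces by Ethier and Kurtz \cite{EK} and to semimartingales by Jacod and Shiryaev \cite{JS}. The passage to the limit usually rests on two hypotheses: the test processes are continuous functionals of the path, and they are uniformly integrable.

Continuity is a serious restriction when the limit can jump at deterministic times, as happens for branching processes in varying environment \cite{BKS,BS}. A typical test process is then
\begin{equation}\label{eq:test}
f(X_t)-\int_{(0,t]} g(X_{u-})\,q(du),
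\end{equation}
where the measure $q$ has atoms. Moving a jump across an atom changes \eqref{eq:test} by a fixed amount, although it is a small perturbation in the Skorokhod $J_1$ topology.

Criens, Pfaffelhuber and Schmidt \cite{CPS} approached this problem through the weak-strong convergence of Jacod and M\'emin \cite{JMa,JMb}. Their main results \cite[Theorems 2.28, 2.34]{CPS} treat abstract martingale problems under uniform integrability and under continuity given an auxiliary \emph{control variable}.\footnote{Statement numbers for \cite{CPS} refer to the arXiv version of August 2021.} From these they obtain limit theorems for \eqref{eq:test} and for semimartingales whose characteristics are continuous in the local uniform topology \cite[Theorems 4.3, 4.6]{CPS}. We know of no later improvement. The two limit theorems require control variables which bound \emph{all} jumps of the approximating processes and whose laws are relatively compact for setwise convergence. Such variables have to be constructed in each application, and they need not exist. They already fail to exist for the Bernoulli approximation of a Poisson process, see Example~\ref{ex:chain}.

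The purpose of this article is to remove both the integrability hypothesis and the control variables. We change three parts of the method: (i) the way in which test processes converge, (ii) their integrability, and (iii) the topology on the path space.

For (i), we replace continuity by a version of convergence in probability for random variables on different spaces. This gives Theorem~\ref{theo:mart}, a mild extension which contains both abstract theorems of \cite{CPS}.

For (ii), we only ask that the approximating local martingales are dominated by predictable processes with a locally bounded limit. The limit of the local martingales is then a local martingale (Theorem~\ref{theo:local}). The path space is an arbitrary Polish space, and convergence is needed only at fixed times. The idea is to localize in the limit and to transfer the stopping times back to the approximating spaces.

For (iii), we fix a Borel set $S\subset(0,\infty)$ and strengthen $J_1$ convergence by asking for convergence of the values and left limits at all times in $S$. The choice $S=\emptyset$ gives the $J_1$ topology of \cite{EK,JS}, the choice $S=(0,\infty)$ gives the local uniform topology used in \cite{CPS}, and for \eqref{eq:test} one takes the atoms of $q$. We call a sequence of processes \emph{aligned on $S$} if its large jumps are unlikely to narrowly miss a given compact set of times from $S$, see Definition~\ref{def:aligned}. Our main results, Theorems~\ref{theo:chara} and \ref{theo:main}, show that alignment is necessary and sufficient for the continuous mapping theorem, and for the martingale problem method, to hold for all functionals that are continuous in this sense. Alignment can be checked from the compensators of the jumps (Proposition~\ref{prop:comp}).

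We give two applications. For \eqref{eq:test}, the control variables in \cite[Theorem 4.3]{CPS} can be replaced by a one-sided condition at the atoms of $q$ (Theorem~\ref{theo:EK}). Even this condition disappears when the approximating problems have a separating domain and clocks that converge in the $J_1$ topology (Corollary~\ref{coro:clock}). For semimartingales, Theorem~\ref{theo:smg} contains both \cite[Theorem IX.2.11]{JS} and \cite[Theorem 4.6]{CPS}, drops the boundedness and moment assumptions of these results, and applies to sequences which neither of them covers.

Some related ideas should be mentioned. That control of the jump times upgrades $J_1$ convergence to local uniform convergence goes back to Jacod and M\'emin \cite{JMb}. Convergence of functions with respect to varying measures is a standard tool in optimal transport \cite[Section 5.4]{AGS}. For $S=(0,\infty)$, alignment is a relative of the uniform regularity in Grothendieck's criterion for weak compactness of measures \cite{G}. Berti, Pratelli and Rigo \cite{BPR} characterize a stronger property, namely the existence of uniformly convergent couplings. Finally, limits of local martingales, semimartingales and stochastic integrals can be identified without global bounds when all processes involved are known to converge \emph{jointly} in the $J_1$ topology, see \cite[IX.1.17, IX.2.4]{JS} and \cite{KP}. We do not assume such joint convergence.

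The article is organized as follows. Section~\ref{sec:abstract} contains the abstract results, Section~\ref{sec:skor} treats the Skorokhod space, and Section~\ref{sec:stab} gives the applications and compares them with the literature.

\medskip\noindent
We use the following notation.
\begin{enumerate}
\item[-] Expectations under $P$ and $P^n$ are denoted by $\mathsf E$ and $\mathsf E^n$. For a random variable $\xi$ we write $\|\xi\|_0$ for the expectation of $|\xi|\wedge1$ on the space where $\xi$ is defined.
\item[-] For a Polish space $(E,r)$, $\D(E)$ is the space of c\`adl\`ag paths with the $J_1$ topology, and $d$ is a metric for this topology.
\item[-] For $\omega\in\D(E)$ we set $w_t(\omega)\triangleq(\omega(t-),\omega(t))$ and $j_t(\omega)\triangleq r(\omega(t-),\omega(t))$. The sum metric on $E^2$ is denoted by $r_2$.
\item[-] The set $\T_k\triangleq\{\mathbf t\in(0,\infty)^k\colon t_1<\dots<t_k\}$ carries the maximum norm.
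\item[-] Increasing processes are adapted, real-valued, c\`adl\`ag and start at zero. Further terminology from stochastic analysis follows \cite{JS}.
\end{enumerate}

\section{Identifying Limits without Uniform Integrability}\label{sec:abstract}

\subsection{The Setting}
We work in the framework of \cite{CPS}.

\begin{assumption}\label{ass:abstract}
The filtered probability space $\B=(\Omega,\cF,\bF=(\cF_t)_{t\ge0},P)$ carries a family $\Y$ of $\overline\R$-valued right-continuous adapted processes, and $\B^n=(\Omega^n,\cF^n,(\cF^n_t)_{t\ge0},P^n)$, $n\in\mathbb N$, are stochastic bases. Further, $U$ is a measurable space, $F$ is a Polish space, and $\Theta=(L,X)$ and $\Theta^n=(L^n,X^n)$ are $U\times F$-valued random variables on $\B$ and $\B^n$ with laws $Q$ and $Q^n$. These laws converge in the \emph{weak-strong sense}, that is,
\[
\mathsf E^n[h(\Theta^n)]\to \mathsf E[h(\Theta)],\qquad h\in\cC,
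\]
where $\cC$ is the set of bounded measurable functions on $U\times F$ which are continuous in the second variable.
\end{assumption}

If $U$ is a singleton, this is ordinary weak convergence. We write $P\in\cM(\Y)$, respectively $P\in\cM_\loc(\Y)$, if all elements of $\Y$ are martingales, respectively local martingales, on $\B$.

A measurable function $g\colon U\times F\to\R$ is called \emph{$(Q^n,Q)$-continuous} if there is a measurable set $G\subset U\times F$ with $Q^n(G)\to1$ and $Q(G)=1$ such that, for $Q$-a.a.\ $(u,x)\in G$, the restriction of $g(u,\cdot)$ to the $u$-section of $G$ is continuous at $x$. By \cite[Theorem 2.16]{JMa}, $\int g\,dQ^n\to\int g\,dQ$ for all bounded functions of this kind. We use the following notion in place of $(Q^n,Q)$-continuity.

\begin{definition}
Let $\xi^n$ and $\xi$ be a.s.\ finite random variables on $\B^n$ and $\B$. We write $\xi^n\lto\xi$ if for every $\eta>0$ there is an $h\in\cC$ with
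\[
\|\xi-h(\Theta)\|_0<\eta\qquad\text{and}\qquad\limsup_{n\to\infty}\|\xi^n-h(\Theta^n)\|_0<\eta .
\]
\end{definition}

This relation is clearly preserved when $\xi^n$ is changed by a term which tends to zero in probability.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[\textup{(i)}] If $\xi^n_i\lto\xi_i$ for $i=1,\dots,k$, then $(\xi^n_1,\dots,\xi^n_k)\to(\xi_1,\dots,\xi_k)$ in law, and $\varphi(\xi^n_1,\dots,\xi^n_k)\lto\varphi(\xi_1,\dots,\xi_k)$ for every continuous $\varphi\colon\R^k\to\R$.
\item[\textup{(ii)}] If $g$ is $(Q^n,Q)$-continuous, then $g(\Theta^n)\lto g(\Theta)$.
\item[\textup{(iii)}] Let $U$ be a singleton, and let $\hX^n,\hX$ be copies of $X^n,X$ on one probability space with $\hX^n\to\hX$ a.s. If $f_n,f$ are Borel functions and $f_n(\hX^n)\to f(\hX)$ in probability, then $f_n(X^n)\lto f(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $\eta$, choose $h_1,\dots,h_k$ as in the definition. If $\varphi$ is bounded and Lipschitz, then $\varphi(h_1,\dots,h_k)\in\cC$ approximates $\varphi(\xi_1,\dots,\xi_k)$ and, asymptotically, $\varphi(\xi^n_1,\dots,\xi^n_k)$ in $L^1$ up to a constant times $\eta$. This proves the second claim for such $\varphi$. Together with Assumption~\ref{ass:abstract} it also proves convergence in law. Hence some compact set has mass at least $1-\eta$ under all the laws. On this set, a continuous $\varphi$ is within $\eta$ of a bounded Lipschitz function, and the general case follows.

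(ii) By a monotone class argument, there is an $h\in\cC$ with $\|(g-h)(\Theta)\|_0<\eta$. The function $|g-h|\wedge1$ is bounded and $(Q^n,Q)$-continuous, so $\|(g-h)(\Theta^n)\|_0\to\|(g-h)(\Theta)\|_0$.

(iii) Take $h\in C_b(F)$ with $\|(f-h)(X)\|_0<\eta$. By bounded convergence, $\|(f_n-h)(X^n)\|_0\to\|(f-h)(X)\|_0$.
\end{proof}

\subsection{The Results}
As in \cite{CPS}, families $\mathcal Z_s$, $s\ge0$, of bounded measurable functions on $U\times F$ are called \emph{determining} if the following holds for $Y\in\Y$ and $s<t$ with $Y_s,Y_t$ integrable: if $\mathsf E[(Y_t-Y_s)Z(\Theta)]=0$ for all $Z\in\mathcal Z_s$, then $\mathsf E[Y_t|\cF_s]=Y_s$.

\begin{theorem}\label{theo:mart}
Let Assumption~\ref{ass:abstract} hold, let $\Gamma\subset\R_+$ be dense and let $(\mathcal Z_s)_{s\ge0}$ be determining. Suppose that for every $Y\in\Y$ there are processes $Y^n$ on $\B^n$ such that, for all $s\le t$ in $\Gamma$ and $Z\in\mathcal Z_s$, the set $\{Y^n_t\colon n\in\mathbb N\}$ is uniformly integrable and
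\[
Y^n_t\lto Y_t,\qquad Y^n_tZ(\Theta^n)\lto Y_tZ(\Theta),\qquad \mathsf E^n\big[(Y^n_t-Y^n_s)Z(\Theta^n)\big]\to0 .
\]
Then $P\in\cM(\Y)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:calc}(i) and uniform integrability, $Y_t$ is integrable and $\mathsf E[(Y_t-Y_s)Z(\Theta)]=0$ for $s<t$ in $\Gamma$ and $Z\in\mathcal Z_s$. Thus $(Y_t)_{t\in\Gamma}$ is a martingale. In particular, it is uniformly integrable on bounded subsets of $\Gamma$. Approximating arbitrary times $s<t$ from the right within $\Gamma$, we obtain $\mathsf E[Y_t\1_G]=\mathsf E[Y_s\1_G]$ for $G\in\cF_s$.
\end{proof}

\begin{remark}
In \cite[Theorems 2.28, 2.34]{CPS} one has $Y_t=Y^\circ_t(\Theta)$, where $Y_t^\circ$ and $Y^\circ_tZ$ are $(Q^n,Q)$-continuous. Both theorems follow from Theorem~\ref{theo:mart} and Lemma~\ref{lem:calc}(ii). For the first, take $Y^n=Y^\circ(\Theta^n)$. For the second, take for $Y^n$ the approximating martingales.
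\end{remark}

Next, we replace uniform integrability by a domination property in the sense of Lenglart.

\begin{definition}
Let $Y^n$ be c\`adl\`ag local martingales and $A^n$ predictable increasing processes on $\B^n$. We say that $(Y^n)$ is \emph{dominated by} $(A^n)$ if there are a constant $c$ and a continuous increasing function $\Phi\colon\R_+\to\R_+$ with $\Phi(x)/x\to\infty$ as $x\to\infty$ such that
\begin{equation}\label{eq:dom}
\mathsf E^n\big[\Phi(|Y^n_\tau|)\big]\le c+\mathsf E^n\big[A^n_\tau\big]
\end{equation}
for all $n$ and all bounded stopping times $\tau$ on $\B^n$.
\end{definition}

The right-hand side of \eqref{eq:dom} may be infinite. For instance, locally square-integrable martingales which start at zero are always dominated by their predictable quadratic variations.

\begin{theorem}\label{theo:local}
Let Assumption~\ref{ass:abstract} hold, let $\Gamma\subset\R_+$ be dense, and assume the following:
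\begin{enumerate}
\item[\textup{(A1)}] For all $s<t$ with $t\in\Gamma$ and all $G\in\cF_s$ there are sets $G^n\in\cF^n_t$ with $\1_{G^n}\lto\1_G$.
\item[\textup{(A2)}] For every $Y\in\Y$ there are local martingales $(Y^n)$, dominated by a sequence $(A^n)$, and a locally bounded increasing process $A$ on $\B$ such that $Y^n_t\lto Y_t$ and $A^n_t\lto A_t$ for all $t\in\Gamma$.
\end{enumerate}
Then $P\in\cM_\loc(\Y)$.
\end{theorem}

Condition (A1) is automatic for the canonical filtration of the Skorokhod space, see Lemma~\ref{lem:lift}. Also, every predictable increasing process is locally bounded \cite[Lemma I.3.10]{JS}.

\begin{proof}
Fix $Y\in\Y$, a bounded stopping time $\sigma$ and a constant $K$ with $A_\sigma\le K$ a.s. Such stopping times form a localizing sequence, so it suffices to show that $Y_{\cdot\wedge\sigma}$ is a martingale. Put $a_n\triangleq \mathsf E^n[Y^n_0]$. We prove that
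\begin{equation}\label{eq:goal}
Y_\varrho\in L^1(P)\quad\text{and}\quad \mathsf E[Y_\varrho]=\lim_{n\to\infty}a_n\qquad\text{for every stopping time }\varrho\le\sigma .
\end{equation}
For $s<t$ and $G\in\cF_s$, the choices $\varrho=\sigma\wedge t$ and $\varrho=\sigma\wedge(s\1_G+t\1_{G^c})$ then give the martingale property.

\emph{Step 1: Transfer of $\varrho$ to $\B^n$.} Fix $l\in\mathbb N$. Choose $u_0<\dots<u_p$ in $\Gamma$ with $u_0\le1/l$, $u_{i+1}-u_i\le1/l$ and $u_{p-1}\ge\sigma$. Set
\[
\varrho_l\triangleq\min\{u_{i+1}\colon\varrho\le u_i\},\qquad\text{so that}\quad\varrho<\varrho_l\le\varrho+2/l .
\]
By (A1) there are sets $G^n_i\in\cF^n_{u_{i+1}}$ with $\1_{G^n_i}\lto\1_{\{\varrho\le u_i\}}$, and we may take $G^n_{p-1}=\Omega^n$. Then $\varrho^n_l(\omega)\triangleq\min\{u_{i+1}\colon\omega\in G^n_i\}$ is a stopping time on $\B^n$. The variable $Y^n_{\varrho^n_l}$ is a polynomial in the $Y^n_{u_i}$ and the $\1_{G^n_i}$, and the same is true for $A^n$. Hence Lemma~\ref{lem:calc}(i) yields
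\begin{equation}\label{eq:transfer}
Y^n_{\varrho^n_l}\to Y_{\varrho_l}\quad\text{and}\quad A^n_{\varrho^n_l}\to A_{\varrho_l}\quad\text{in law as }n\to\infty .
\end{equation}

\emph{Step 2: Stopping before $A^n$ is large.} The time $R_n\triangleq\inf\{t\colon A^n_t\ge K+1\}$ is strictly positive and predictable. It is therefore a.s.\ announced by a sequence of stopping times \cite[I.2.13, I.2.16]{JS}. A sufficiently late member $\tau^n_l$ of this sequence satisfies $A^n_{\tau^n_l}\le K+1$ a.s.\ and
\[
P^n(\tau^n_l<\varrho^n_l)\le P^n(R_n\le\varrho^n_l)+\tfrac1n=P^n\big(A^n_{\varrho^n_l}\ge K+1\big)+\tfrac1n .
\]
By \eqref{eq:transfer},
\begin{equation}\label{eq:small}
\limsup_{n\to\infty}P^n(\tau^n_l<\varrho^n_l)\le P(A_{\varrho_l}\ge K+1).
\end{equation}
The right-hand side tends to zero as $l\to\infty$, because $A_{\varrho_l}\to A_\varrho\le K$. By \eqref{eq:dom}, the values of $Y^n_{\cdot\wedge\tau^n_l}$ at bounded stopping times are uniformly integrable, so this process is a martingale. Thus $\zeta^n_l\triangleq Y^n_{\varrho^n_l\wedge\tau^n_l}$ satisfies
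\begin{equation}\label{eq:zeta}
\mathsf E^n[\zeta^n_l]=a_n,\qquad \mathsf E^n\big[\Phi(|\zeta^n_l|)\big]\le c'\triangleq c+K+1 .
\end{equation}

\emph{Step 3: Conclusion.} From \eqref{eq:transfer}, \eqref{eq:small} and the right-continuity of $Y$ we get
\begin{equation}\label{eq:double}
\lim_{l\to\infty}\limsup_{n\to\infty}\big|\mathsf E^n[\varphi(\zeta^n_l)]-\mathsf E[\varphi(Y_\varrho)]\big|=0,\qquad\varphi\in C(\overline\R).
\end{equation}
Taking $\varphi=\Phi(|\cdot|)\wedge R$ and letting $R\to\infty$ shows that $\mathsf E[\Phi(|Y_\varrho|)]\le c'$. In particular, $Y_\varrho$ is integrable. Taking $\varphi(x)=(-R)\vee x\wedge R$ in \eqref{eq:double} and using \eqref{eq:zeta}, we obtain
\[
\limsup_{n\to\infty}\big|a_n-\mathsf E[Y_\varrho]\big|\le2c'\sup_{x\ge R}\frac{x}{\Phi(x)} .
\]
Letting $R\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\section{The Method on the Skorokhod Space}\label{sec:skor}

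\subsection{The Setting}
The following is in force for the rest of the article.

\begin{assumption}\label{ass:skor}
The space $(E,r)$ is Polish, $U$ is a singleton and $\Omega=F=\D(E)$. The process $X$ is the coordinate process and $\bF$ is its right-continuous filtration. Each $X^n$ is an $E$-valued c\`adl\`ag adapted process on $\B^n$, and the laws of $X^n$ converge weakly to $P$. Finally, $S\subset(0,\infty)$ is a Borel set.
\end{assumption}

By Skorokhod's representation theorem we can fix copies $\hX^n\to\hX$ which converge a.s.\ under some probability measure $\hP$. They are used only for statements about laws. We call $t$ \emph{regular} if $P(j_t(X)>0)=0$. All but countably many times are regular \cite[Lemma 3.7.7]{EK}.

Recall that $\omega_l\to\omega$ in $\D(E)$ if and only if there are \emph{time changes} $\lambda_l$, i.e.\ increasing homeomorphisms of $\R_+$, such that $\lambda_l(t)\to t$ and $r(\omega_l(\lambda_l(t)),\omega(t))\to0$ locally uniformly in $t$. In this case also
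\begin{equation}\label{eq:timechange}
r_2\big(w_{\lambda_l(t)}(\omega_l),w_t(\omega)\big)\to0\quad\text{locally uniformly in }t .
\end{equation}

\begin{definition}
We write $\omega_l\to_S\omega$ if $\omega_l\to\omega$ in $\D(E)$ and $w_t(\omega_l)\to w_t(\omega)$ for all $t\in S$. A function $f$ on $\D(E)$ is \emph{$S$-continuous at $\omega$} if $f(\omega_l)\to f(\omega)$ whenever $\omega_l\to_S\omega$.
\end{definition}

\begin{lemma}\label{lem:paths}
Let $\omega_l\to\omega$ with time changes $\lambda_l$, and let $t>0$.
\begin{enumerate}
\item[\textup{(i)}] The distances of $\omega_l(t)$ and $\omega_l(t-)$ to the set $\{\omega(t-),\omega(t)\}$ tend to zero.
\item[\textup{(ii)}] If $j_t(\omega)>0$, then $w_t(\omega_l)\to w_t(\omega)$ if and only if $\lambda_l(t)=t$ for all large $l$.
\item[\textup{(iii)}] We have $\omega_l\to_{(0,\infty)}\omega$ if and only if $\omega_l\to\omega$ locally uniformly.
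\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_l\triangleq\lambda_l^{-1}(t)$. Then $s_l\to t$ and $r_2(w_t(\omega_l),w_{s_l}(\omega))\to0$ by \eqref{eq:timechange}. This gives (i) and the \emph{if} part of (ii). Along a subsequence with $s_l\ne t$ we have $j_{s_l}(\omega)\to0$ and hence $j_t(\omega_l)\to0$. This gives the \emph{only if} part.

In (iii) only one implication needs proof. Suppose that $\omega_l\to_{(0,\infty)}\omega$, but that along a subsequence $u_l\to u$ and $r(\omega_l(u_l),\omega(u_l))\ge\eta>0$. Then $r(\omega(\lambda_l^{-1}(u_l)),\omega(u_l))\ge\eta/2$ for large $l$. Hence $\omega$ jumps at $u$, and exactly one of the points $\lambda_l^{-1}(u_l)$ and $u_l$ is smaller than $u$. This is impossible, since $\lambda_l(u)=u$ for large $l$ by (ii).
\end{proof}

\begin{lemma}\label{lem:lift}
Condition \textup{(A1)} holds for every dense set $\Gamma$.
\end{lemma}

\begin{proof}
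Let $s<t$ and $G\in\cF_s$. Then $G$ belongs to the $\sigma$-field generated by the $X_u$ with regular $u<t$. Hence there are bounded continuous functions $h_i$ of finitely many such coordinates with $h_i(X)\to\1_G$ in probability. By Lemma~\ref{lem:paths}(i), $h_i(\hX^n)\to h_i(\hX)$ a.s.\ for each $i$. If $i_n\to\infty$ slowly enough, then $h_{i_n}(\hX^n)\to\1_G(\hX)$ in probability. By Lemma~\ref{lem:calc}(iii), the sets $G^n\triangleq\{h_{i_n}(X^n)>1/2\}\in\cF^n_t$ are as required.
\end{proof}

\subsection{The Main Results}
For a non-empty compact set $N\subset\T_k$ and $\delta,\eps>0$, consider the Borel set of \emph{near misses}
\[
H(N,\delta,\eps)\triangleq\Big\{\omega\colon\text{there is }\mathbf t\in\T_k\text{ with }0<\dist(\mathbf t,N)\le\delta\text{ and }\min_{i\le k}j_{t_i}(\omega)\ge\eps\Big\}.
\]

\begin{definition}\label{def:aligned}
The sequence $(X^n)$ is \emph{aligned on $S$} if
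\begin{equation}\label{eq:aligned}
\lim_{\delta\searrow0}\limsup_{n\to\infty}P^n\big(X^n\in H(N,\delta,\eps)\big)=0
\end{equation}
for all $k\in\mathbb N$, $\eps>0$ and all non-empty compact sets $N\subset S^k\cap\T_k$.
\end{definition}

The condition involves neither the limit nor any auxiliary variable, and it is void for $S=\emptyset$.

\begin{theorem}\label{theo:chara}
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $(X^n)$ is aligned on $S$.
\item[\textup{(ii)}] For every Borel function $f\colon\D(E)\to\R$ which is $S$-continuous at $P$-a.a.\ paths, $f(\hX^n)\to f(\hX)$ in probability. In particular, $f(X^n)\lto f(X)$.
\item[\textup{(iii)}] $\mathsf E^n[f(X^n)]\to \mathsf E[f(X)]$ for every bounded $S$-continuous Borel function $f$.
\end{enumerate}
\end{theorem}

In general, $\hX^n\to_S\hX$ fails along every subsequence, even under (i). The idea of the proof is to compare $\hX^n$ with a third path, which is close to $\hX$ but has the relevant jump times of $\hX^n$. Alignment guarantees that such a path exists in a prescribed compact set.

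\begin{proof}
(i) $\Rightarrow$ (ii). Fix $f$ and $\eta>0$.

\emph{Step 1: A uniform modulus.} For $m\in\mathbb N$, let $\mathbf t^m(\omega)$ be the increasing, possibly empty, tuple of all $t\in S\cap(0,m]$ with $j_t(\omega)>1/m$. The map $\mathbf t^m$ is Borel. Set
\begin{align*}
V_m(\omega)&\triangleq\big\{\omega'\colon d(\omega,\omega')<\tfrac1m,\ r_2(w_t(\omega),w_t(\omega'))<\tfrac1m\text{ for all entries $t$ of }\mathbf t^m(\omega)\big\},\\
G_m&\triangleq\big\{\omega\colon|f(\omega')-f(\omega)|\le\eta\text{ for all }\omega'\in V_m(\omega)\big\}.
\end{align*}
The sets $V_m(\omega)$ decrease in $m$, so the sets $G_m$ increase. If $\omega_m\in V_m(\omega)$ for all $m$, then $\omega_m\to_S\omega$. Indeed, every jump time of $\omega$ in $S$ is eventually an entry of $\mathbf t^m(\omega)$, and Lemma~\ref{lem:paths}(i) covers the other times. Hence $\bigcup_mG_m$ contains all paths at which $f$ is $S$-continuous. The complement of $G_m$ is the projection of a Borel subset of $\D(E)^2$, so $G_m$ is universally measurable \cite[Theorem 21.10]{K}. We fix an $m$ with $P(G_m)>1-\eta$.

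\emph{Step 2: Compact pieces.} By separability, $\D(E)$ has a countable Borel partition such that on each piece
\begin{enumerate}
\item[-] the length $k$ of $\mathbf t^m$ is constant and $f$ oscillates by less than $\eta$,
\item[-] the maps $\omega\mapsto\omega$ and $\omega\mapsto w_{t^m_i(\omega)}(\omega)$, $i\le k$, oscillate by less than $1/(2m)$ in the metrics $d$ and $r_2$.
\end{enumerate}
By inner regularity and Lusin's theorem, there are finitely many disjoint non-empty compact sets $C\subset G_m$ of total $P$-measure at least $1-2\eta$, such that each lies in one piece and $\mathbf t^m$ is continuous on each. It suffices to show, for each such $C$, that
\begin{equation}\label{eq:piece}
\hP\big(\hX\in C,\ |f(\hX^n)-f(\hX)|>2\eta\big)\to0 .
\end{equation}
Indeed, then $\limsup_n\hP(|f(\hX^n)-f(\hX)|>2\eta)\le2\eta$, and $\eta$ is arbitrary.

\emph{Step 3: The third path.} Consider a sample point with $\hX^n\to\hX\in C$. If $k=0$, then $\hX^n\in V_m(\hX)$ for large $n$, which gives \eqref{eq:piece}. Let $k\ge1$. The set $N\triangleq\mathbf t^m(C)$ is a compact subset of $S^k\cap\T_k$. Let $\lambda_n$ be time changes for $\hX^n\to\hX$, and put $\mathbf s\triangleq\mathbf t^m(\hX)\in N$ and $\mathbf s^n\triangleq(\lambda_n(s_1),\dots,\lambda_n(s_k))$. Fix $\delta>0$. By \eqref{eq:timechange}, for all large $n$ and all $i\le k$,
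\[
|s^n_i-s_i|\le\delta,\qquad j_{s^n_i}(\hX^n)\ge\tfrac1m,\qquad d(\hX^n,\hX)<\tfrac1{2m},\qquad r_2\big(w_{s^n_i}(\hX^n),w_{s_i}(\hX)\big)<\tfrac1{2m}.
\]
If $\mathbf s^n\notin N$, then $\hX^n\in H(N,\delta,1/m)$. If $\mathbf s^n\in N$, then $\mathbf s^n=\mathbf t^m(\tilde\omega)$ for some $\tilde\omega\in C$. As $\tilde\omega$ and $\hX$ lie in the same piece, the triangle inequality gives $\hX^n\in V_m(\tilde\omega)$. Since $\tilde\omega\in G_m$,
\[
|f(\hX^n)-f(\hX)|\le|f(\hX^n)-f(\tilde\omega)|+|f(\tilde\omega)-f(\hX)|\le2\eta .
\]
Thus, a.s., the event in \eqref{eq:piece} occurs together with $\hX^n\notin H(N,\delta,1/m)$ for only finitely many $n$. The upper limit of the probability in \eqref{eq:piece} is therefore at most $\limsup_nP^n(X^n\in H(N,\delta,1/m))$. Letting $\delta\searrow0$ proves \eqref{eq:piece}. The last claim in (ii) follows from Lemma~\ref{lem:calc}(iii).

The implication (ii) $\Rightarrow$ (iii) holds by bounded convergence.

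(iii) $\Rightarrow$ (i). Fix $N$ and $\eps$, and choose $T$ with $N\subset(0,T-3]^k$. Put $\psi(x)\triangleq1\wedge(2-x)^+$ and $\chi(x)\triangleq1\wedge(2x/\eps-1)^+$. For $\delta\in(0,1]$ define
\begin{equation}\label{eq:fdelta}
f_\delta(\omega)\triangleq\sup_{\mathbf t\in\T_k\setminus N}\psi\big(\dist(\mathbf t,N)/\delta\big)\prod_{i=1}^k\chi(j_{t_i}(\omega)).
\end{equation}
Only tuples of jumps larger than $\eps/2$ before time $T-1$ contribute, and there are finitely many. Thus $f_\delta$ is Borel, depends only on the path on $[0,T]$, and decreases pointwise to zero as $\delta\searrow0$. Also, $\1_{H(N,\delta,\eps)}\le f_\delta\le1$.

We show that $f_\delta$ is $S$-continuous. Let $\omega_l\to_S\omega$ with time changes $\lambda_l$, and let $\mathcal T$ be the finite set of all $\mathbf t\in\T_k\cap(0,T]^k$ with $\min_ij_{t_i}(\omega)\ge\eps/4$. By \eqref{eq:timechange}, for large $l$ every tuple which contributes to $f_\delta(\omega_l)$ has the form $\lambda_l(\mathbf t)$ with $\mathbf t\in\mathcal T$. If $\mathbf t\in N$, then eventually $\lambda_l(\mathbf t)=\mathbf t$ by Lemma~\ref{lem:paths}(ii), so this tuple is excluded from the supremum. If $\mathbf t\notin N$, then eventually $\lambda_l(\mathbf t)\notin N$, and the corresponding term converges to the term of $\mathbf t$ in $f_\delta(\omega)$. Hence $f_\delta(\omega_l)\to f_\delta(\omega)$.

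Now (iii) yields $\limsup_nP^n(X^n\in H(N,\delta,\eps))\le \mathsf E[f_\delta(X)]$, which tends to zero with $\delta$.
\end{proof}

We can now state the martingale problem method on $\D(E)$, together with its converse.

\begin{theorem}\label{theo:main}
\begin{enumerate}
\item[\textup{(a)}] Let $(X^n)$ be aligned on $S$ and let $\Gamma\subset\R_+$ be dense. Suppose that for every $Y\in\Y$ there are local martingales $(Y^n)$, dominated by a sequence $(A^n)$, and a locally bounded increasing process $A$ on $\B$ with the following property. For all $t\in\Gamma$, the functions $Y_t$ and $A_t$ are real-valued and $S$-continuous at $P$-a.a.\ paths, and
\[
Y^n_t-Y_t(X^n)\to0,\qquad A^n_t-A_t(X^n)\to0\qquad\text{in probability}.
\]
Then $P\in\cM_\loc(\Y)$.
\item[\textup{(b)}] Suppose that $(X^n)$ is not aligned on $S$. Then there are continuous adapted real-valued processes $W^n$, a weakly convergent subsequence of $(X^n,W^n)$ and a test process on $\D(E\times\R)$ for which all other hypotheses of \textup{(a)} hold, with $Y^n=A^n=A=0$, but the conclusion fails.
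\end{enumerate}
\end{theorem}

\begin{proof}
(a) Theorem~\ref{theo:chara} gives $Y^n_t\lto Y_t$ and $A^n_t\lto A_t$ for $t\in\Gamma$. The claim follows from Lemma~\ref{lem:lift} and Theorem~\ref{theo:local}.

(b) By the last part of the previous proof, some function $f=f_\delta$ as in \eqref{eq:fdelta} satisfies $\mathsf E^n[f(X^n)]\not\to \mathsf E[f(X)]$. Along a subsequence, $(X^n,f(X^n))$ converges in law to a pair $(X',\zeta)$, where $X'$ has law $P$ and the means of $\zeta$ and $f(X')$ differ. With $T$ as above, set
\[
W^n_t\triangleq f(X^n)(t-T)^+,\qquad Y_t(\omega,v)\triangleq v(t)-f(\omega)(t-T)^+ .
\]
Both processes are adapted, $Y_t$ is $S$-continuous at $(\omega,v)$ whenever $v$ is continuous, and $Y(X^n,W^n)=0$. Along the subsequence, $(X^n,W^n)$ converges weakly to $(X',\zeta(\cdot-T)^+)$. Evaluated at this limit, $Y_t=(\zeta-f(X'))(t-T)^+$. This process is continuous, of finite variation and non-constant with positive probability. Hence it is not a local martingale.
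\end{proof}

Note that $(X^n,W^n)$ has the same jumps as $X^n$. Part (b) therefore says that no weaker condition on the jumps serves all $S$-continuous martingale problems. An individual problem may need less, see Theorem~\ref{theo:EK}.

\subsection{Criteria for Alignment}
Let $\mu^{n,\eps}$ be the counting measure of the times $t>0$ with $j_t(X^n)\ge\eps$, and let $\Lambda^{n,\eps}$ be its compensator on $\B^n$. We write $K^\delta$ for the closed $\delta$-neighborhood of a set $K$ in $(0,\infty)$, and $(\cdot)^+$ for the positive part of a signed measure.

\begin{proposition}\label{prop:comp}
\begin{enumerate}
\item[\textup{(i)}] If $S$ is countable, then $(X^n)$ is aligned on $S$ if and only if
\begin{equation}\label{eq:countable}
\lim_{\delta\searrow0}\limsup_{n\to\infty}P^n\big(\Lambda^{n,\eps}(\{s\colon0<|s-t|\le\delta\})>\eta\big)=0,\qquad t\in S,\ \eps,\eta>0 .
\end{equation}
\item[\textup{(ii)}] For general $S$, the sequence is aligned on $S$ if for all compact $K\subset S$ and $\eps,\eta>0$ there are a $\delta_0>0$ and a finite measure $q$ on $(0,\infty)$ with
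\[
\limsup_{n\to\infty}P^n\big((\Lambda^{n,\eps}-q)^+(K^{\delta_0})>\eta\big)\le\eta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mu=\mu^{n,\eps}$ and $\Lambda=\Lambda^{n,\eps}$. For a predictable set $\Pi$ in a bounded time interval and $a>0$, Lenglart's inequalities \cite[Lemma I.3.30]{JS} give
\begin{equation}\label{eq:lenglart}
P^n(\mu(\Pi)\ge1)\le a+P^n(\Lambda(\Pi)\ge a),\qquad P^n(\Lambda(\Pi)\ge a)\le(1+a^{-1})P^n(\mu(\Pi)\ge1).
\end{equation}

(i) By \eqref{eq:lenglart}, condition \eqref{eq:countable} is equivalent to \eqref{eq:aligned} for all singletons $N=\{t\}\subset S$. In particular, it is necessary. Conversely, assume \eqref{eq:countable} and let $t\in S$. If $j_t(\hX)=0$, then $w_t(\hX^n)\to w_t(\hX)$ by Lemma~\ref{lem:paths}(i). If $j_t(\hX)>\eps$, then for large $n$ either $\lambda_n(t)=t$ or $\hX^n\in H(\{t\},\delta,\eps)$, where $\lambda_n$ are time changes for $\hX^n\to\hX$. By \eqref{eq:timechange}, and letting $\delta$ and then $\eps$ tend to zero, we get $w_t(\hX^n)\to w_t(\hX)$ in probability. As $S$ is countable, every subsequence has a further subsequence along which $\hX^n\to_S\hX$ a.s. Thus (iii) of Theorem~\ref{theo:chara} holds.

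(ii) Fix $N$, $\eps$ and $\eta$. Let $K$ be the set of all coordinates of points in $N$, and take $\delta_0$ and $q$ from the hypothesis. By \cite[Proposition I.3.13]{JS}, $\Lambda=b\cdot(\Lambda+q)$ for a predictable process $b$ with values in $[0,1]$. Put $\Pi\triangleq\{b\le2(1-b)\}$. Since $b-(1-b)\ge b/2$ on $\Pi^c$, we have
\[
\1_\Pi\cdot\Lambda\le2q,\qquad\1_{\Pi^c}\cdot\Lambda\le2(\Lambda-q)^+ .
\]
The second bound and \eqref{eq:lenglart} with $a=3\eta$ yield $\limsup_nP^n(\mu(\Pi^c\cap K^{\delta_0})\ge1)\le4\eta$.

By the first bound, $\mu'\triangleq\1_\Pi\cdot\mu$ satisfies
\begin{equation}\label{eq:factorial}
\mathsf E^n\big[(\mu')^{\otimes k}(G)\big]\le2^kq^{\otimes k}(G)\qquad\text{for all Borel sets }G\subset\T_k .
\end{equation}
Indeed, the process $t\mapsto(\mu')^{\otimes(k-1)}(\{\mathbf s\colon(\mathbf s,t)\in G\})$ involves only jumps strictly before $t$, so it is predictable. Its expected $\mu'$-integral is therefore at most twice its expected $q$-integral, and \eqref{eq:factorial} follows by induction on $k$.

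For $\delta\le\delta_0$, all times in a near miss lie in $K^{\delta_0}$. Either one of them lies in $\Pi^c$, or all are points of $\mu'$. Consequently,
\[
\limsup_{n\to\infty}P^n\big(X^n\in H(N,\delta,\eps)\big)\le4\eta+2^kq^{\otimes k}\big(\{\mathbf t\colon0<\dist(\mathbf t,N)\le\delta\}\big).
\]
The last term tends to zero with $\delta$, and $\eta$ is arbitrary.
\end{proof}

\section{Limit Theorems for Processes with Fixed Times of Discontinuity}\label{sec:stab}

\subsection{Martingale Problems of Ethier--Kurtz Type}
Let $\mathcal A\subset C_b(E)\times C_b(E)$, let $q$ be a measure on $(0,\infty)$ which is finite on bounded sets, and let $\Y$ consist of the processes \eqref{eq:test} with $(f,g)\in\mathcal A$. We consider two conditions.
\begin{enumerate}
\item[(E)] For every atom $t$ of $q$ and every $\eps>0$,
\[
\liminf_{v\nearrow t}\limsup_{n\to\infty}P^n\big(r(X^n_v,X^n_{t-})>\eps\big)=0 .
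\]
\item[(M)] There is a dense set $\Gamma\subset\R_+$ such that, for all $Y\in\Y$, all $t_1,\dots,t_k\le s<t$ in $\Gamma$ and all $h_1,\dots,h_k\in C_b(E)$,
\[
\mathsf E^n\Big[\big(Y_t(X^n)-Y_s(X^n)\big)\prod_{i=1}^kh_i(X^n_{t_i})\Big]\to0 .
\]
\end{enumerate}
Condition (E) only rules out jumps shortly \emph{before} an atom. It places no restriction on the other jumps.

\begin{theorem}\label{theo:EK}
Assume \textup{(E)}. Then $P\in\cM(\Y)$ if and only if \textup{(M)} holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:paths}(i), for all $t$ and all $\varphi\in C_b(E)$ we have a.s.
\begin{equation}\label{eq:onesided}
\lim_{v\nearrow t}\limsup_{n\to\infty}r(\hX^n_v,\hX_{t-})=0,\qquad\lim_{v\searrow t}\limsup_{n\to\infty}|\varphi(\hX^n_v)-\varphi(\hX_t)|=0 ,
\end{equation}
where $t>0$ in the first statement. By this first statement, (E) is equivalent to
\begin{equation}\label{eq:left}
\hX^n_{t-}\to\hX_{t-}\quad\text{in probability, for every atom $t$ of }q .
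\end{equation}
Moreover, a.s.\ $\hX^n_{u-}\to\hX_{u-}$ at all continuity points $u$ of $\hX$, and these have full measure for the non-atomic part of $q$. Hence, by dominated convergence,
\begin{equation}\label{eq:int}
\int_{(0,t]}g(\hX^n_{u-})\,q(du)\to\int_{(0,t]}g(\hX_{u-})\,q(du)\quad\text{in }L^1,\qquad t\ge0 .
\end{equation}

Assume (M), and let $t_1,\dots,t_k\le s<t$ be arbitrary. Apply (M) at times $t_1',\dots,t_k'\le s'<t'$ from $\Gamma$ which lie strictly to the right of the given ones. Let first $n\to\infty$, and then let the primed times decrease to the unprimed ones. By \eqref{eq:int}, the second part of \eqref{eq:onesided} and boundedness,
\[
\mathsf E\Big[(Y_t-Y_s)\prod_{i=1}^kh_i(X_{t_i})\Big]=0 .
\]
Thus $Y$ is a martingale for the natural filtration of $X$. As it is right-continuous and bounded on compact intervals, it is also an $\bF$-martingale. Conversely, if $P\in\cM(\Y)$, then \eqref{eq:int} shows that (M) holds with $\Gamma$ the set of regular times.
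\end{proof}

\begin{remark}
Condition (E) cannot simply be omitted. Take $E=[0,1]$, $q=\delta_1$, $f(x)=g(x)=x$ and $X^n=\1_{[1-1/n,\infty)}$. Then (M) holds with $\Gamma=\R_+\setminus\{1\}$, but in the limit $Y=\1_{[1,\infty)}$ is not a martingale.
\end{remark}

Approximating processes usually come with their own clocks $q^n$, for instance with atoms on a grid. In this case no condition on the jumps is needed. Recall that a subset of $C_b(E)$ is \emph{separating} if its integrals determine probability measures on $E$.

\begin{corollary}\label{coro:clock}
Let $q^n$ be measures on $(0,\infty)$, finite on bounded sets, with $q^n((0,\cdot\,])\to q((0,\cdot\,])$ in $\D(\R)$. Suppose that $\{f\colon(f,g)\in\mathcal A\}$ is separating, and that for each $(f,g)\in\mathcal A$ there are martingales $M^n$ on $\B^n$ such that, for all $T>0$,
\[
e_n(T)\triangleq\sup_{t\le T}\mathsf E^n\Big[\Big|f(X^n_t)-\int_{(0,t]}g(X^n_{u-})\,q^n(du)-M^n_t\Big|\Big]\to0 .
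\]
Then $P\in\cM(\Y)$.
\end{corollary}

\begin{proof}
Apply the deterministic time changes which belong to the convergence of the clocks to $X^n$, $M^n$, $q^n$ and the filtrations. This affects neither the hypotheses nor the limit $P$. We may therefore assume that $q^n((0,\cdot\,])\to q((0,\cdot\,])$ locally uniformly.

\emph{Step 1: Condition \textup{(M)}.} Fix $t,\eta>0$ and a sample point with $\hX^n\to\hX$, with time changes $\lambda_n$. Let $\phi$ be a c\`adl\`ag step function with $p$ steps which is within $\eta$ of $g(\hX)$ on $[0,t+1]$. For large $n$, the step function $\phi\circ\lambda_n^{-1}$ is within $2\eta$ of $g(\hX^n)$ on $[0,t]$. Hence
\[
\Big|\int_{(0,t]}g(\hX^n_{u-})\,(q^n-q)(du)\Big|\le2p\|\phi\|_\infty\sup_{u\le t}\big|(q^n-q)((0,u])\big|+2\eta\,(q^n+q)((0,t]).
\]
So the left-hand side tends to zero a.s.\ and boundedly. Together with $e_n(t)\to0$ and the martingale property of $M^n$, this gives (M) with $\Gamma=\R_+$.

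\emph{Step 2: Condition \textup{(E)}.} We argue as in the proof of quasi-left continuity in \cite[Theorem 4.3.12]{EK}. Fix $t>0$. By Lemma~\ref{lem:paths}(i), the sequence $(X^n,X^n_{t-})$ is tight. Let $(X,\xi)$ be a limit in law of a subsequence, realized on an extension of $\B$. For a regular $v<t$ and $\varphi\in C_b(E)$, the martingale property on $[v,u]$ with $u\nearrow t$ gives
\[
\big|\mathsf E^n\big[(f(X^n_{t-})-f(X^n_v))\varphi(X^n_v)\big]\big|\le\|\varphi\|_\infty\big(\|g\|_\infty q^n((v,t))+2e_n(t)\big).
\]
We have $q^n((v,t))\to q((v,t))$ by uniform convergence. Letting $n\to\infty$ and then $v\nearrow t$, we find
\[
\mathsf E[f(\xi)\varphi(X_{t-})]=\mathsf E[f(X_{t-})\varphi(X_{t-})].
\]
For $\varphi\ge0$, the measures $\mathsf E[\varphi(X_{t-});\xi\in\cdot\,]$ and $\mathsf E[\varphi(X_{t-});X_{t-}\in\cdot\,]$ have the same mass, so they coincide by the separation hypothesis. Thus $(X_{t-},\xi)$ has the law of $(X_{t-},X_{t-})$, which means that $\xi=X_{t-}$ a.s. Consequently, for regular $v<t$,
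\[
\limsup_{n\to\infty}P^n\big(r(X^n_v,X^n_{t-})\ge\eps\big)\le P\big(r(X_v,X_{t-})\ge\eps\big),
\]
and (E) follows. Theorem~\ref{theo:EK} completes the proof.
\end{proof}

The hypothesis on the clocks is the same as in the tightness criterion \cite[Theorem 4.4]{CPS}, which is based on \cite{BKS}. Corollary~\ref{coro:clock} supplies the matching identification of the limit.

\subsection{Semimartingales}
Let $E=\R^d$ and fix a continuous truncation function $h$. Let $(B,C,\nu)$ be a predictable candidate triplet on $\D(\R^d)$ in the sense of \cite[III.2.3]{JS}, with modified second characteristic $\tC$. Let $C_1(\R^d)$ be the class from \cite[VII.2.7]{JS}. It consists of non-negative bounded continuous functions which vanish near the origin, and it contains $x\mapsto(a\|x\|-1)^+\wedge1$ for all rational $a>0$.

\begin{theorem}\label{theo:smg}
Let each $X^n$ be a semimartingale with characteristics $(B^n,C^n,\nu^n)$. Let $\Gamma\subset\R_+$ be a dense set whose points are regular or belong to $S$. Assume the following:
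\begin{enumerate}
\item[\textup{(i)}] For all $t\in\Gamma$ and $g\in C_1(\R^d)$, in probability,
\[
B^n_t-B_t(X^n)\to0,\qquad\tC^n_t-\tC_t(X^n)\to0,\qquad g*\nu^n_t-g*\nu_t(X^n)\to0 .
\]
\item[\textup{(ii)}] For all $t\in\Gamma$ and $g\in C_1(\R^d)$, the functions $B_t$, $\tC_t$ and $g*\nu_t$ are $S$-continuous at $P$-a.a.\ paths.
\item[\textup{(iii)}] $(X^n)$ is aligned on $S$.
\end{enumerate}
Then $X$ is a semimartingale on $\B$ with characteristics $(B,C,\nu)$.
\end{theorem}

\begin{proof}
Put $M\triangleq X-X_0-\sum_{s\le\cdot}(\Delta X_s-h(\Delta X_s))-B$. By \cite[Theorem II.2.21]{JS}, the claim is equivalent to the local martingale property of
\begin{equation}\label{eq:three}
M^i,\qquad M^iM^j-\tC^{ij},\qquad\sum_{s\le\cdot}g(\Delta X_s)-g*\nu,
\end{equation}
for $i,j\le d$ and $g\in C_1(\R^d)$. Let $Y$ be one of these processes, and let $Y^n$ be formed in the same way from $X^n$ and its characteristics. By the same theorem, $Y^n$ is a local martingale. We check (A2) of Theorem~\ref{theo:local}; condition (A1) holds by Lemma~\ref{lem:lift}.

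\emph{Convergence.} Let $t\in\Gamma$. For $P$-a.a.\ $\omega$, either $t\in S$ or $\Delta\omega(t)=0$. Take such a path, and let $\omega_l\to_S\omega$ with time changes $\lambda_l$. By Lemma~\ref{lem:paths}(ii), for each jump time $s$ of $\omega$ and large $l$ we have $\lambda_l(s)\le t$ if and only if $s\le t$. By \eqref{eq:timechange}, it follows that
\[
\sum_{s\le t}\varphi(\Delta\omega_l(s))\to\sum_{s\le t}\varphi(\Delta\omega(s))
\]
for every continuous $\varphi$ which vanishes near the origin. Also $\omega_l(0)\to\omega(0)$ and $\omega_l(t)\to\omega(t)$. By Theorem~\ref{theo:chara} and hypotheses (i)--(iii), each of the terms from which $Y^n_t$ is built converges in the sense of $\lto$ to the corresponding term of $Y_t$. Lemma~\ref{lem:calc}(i) gives $Y^n_t\lto Y_t$.

\emph{Domination.} We take $\Phi(x)=x^2$. The processes $M^{n,i}$ are locally square-integrable martingales with predictable quadratic variation $\tC^{n,ii}$ and jumps bounded by $2\|h\|_\infty$. Hence, by \cite[Lemma VII.3.34]{JS},
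\[
\mathsf E^n\big[|M^{n,i}_\tau|^4\big]\le c_0\big(1+\mathsf E^n\big[(\tC^{n,ii}_\tau)^2\big]\big)
\]
for bounded stopping times $\tau$, where $c_0$ depends only on $h$. Moreover, $|\tC^{n,ij}|\le\tr\tC^n$. For the third process in \eqref{eq:three}, the predictable quadratic variation of $Y^n$ is at most $g^2*\nu^n$. Thus \eqref{eq:dom} holds for the three processes with
\[
A^n=\tr\tC^n,\qquad A^n=c\,(\tr\tC^n)^2,\qquad A^n=\|g\|_\infty\,g*\nu^n,
\]
respectively, and a constant $c$ depending only on $h$. Define $A$ in the same way from $\tC$ and $\nu$. Then $A$ is predictable and increasing, hence locally bounded. As above, $A^n_t\lto A_t$ for $t\in\Gamma$. The claim follows from Theorem~\ref{theo:local}.
\end{proof}

Hypothesis (iii) is automatic when the third characteristics converge in a slightly stronger sense and the limiting jump intensity is locally bounded relative to a deterministic clock, which may have atoms.

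\begin{corollary}\label{coro:auto}
Suppose that for all $g\in C_1(\R^d)$ and $T,R>0$ there is a finite measure $q$ such that $d(g*\nu)(\omega)\le q$ as measures on $(0,T]$ whenever $\sup_{s\le T}\|\omega(s)\|\le R$. Put $D^{n,g}\triangleq g*\nu^n-g*\nu(X^n)$. Then hypothesis \textup{(iii)} of Theorem~\ref{theo:smg} can be omitted in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $S$ is countable, and $\sup_{s\le T}|D^{n,g}_s|\to0$ in probability for all $g$ and $T$.
\item[\textup{(b)}] $S$ is arbitrary, and $\operatorname{Var}(D^{n,g})_T\to0$ in probability for all $g$ and $T$.
\end{enumerate}
In particular, if in addition $B_t$, $\tC_t$ and $g*\nu_t$ are continuous in the local uniform topology for all $t$ in a dense set, then the laws under which $X$ has characteristics $(B,C,\nu)$ form a weakly closed set.
\end{corollary}

\begin{proof}
Fix $\eps,\eta,T>0$ and take $g\in C_1(\R^d)$ with $g\ge\1_{\{\|x\|\ge\eps\}}$. By tightness, there is an $R$ with $P^n(\sup_{s\le T}\|X^n_s\|>R)\le\eta$ for all $n$. Outside this event,
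\[
\Lambda^{n,\eps}\le d(g*\nu^n)\le q+dD^{n,g}\quad\text{on }(0,T].
\]
In case (a), if $t+\delta\le T$, the $\Lambda^{n,\eps}$-measure of $\{s\colon0<|s-t|\le\delta\}$ exceeds its $q$-measure by at most $4\sup_{s\le T}|D^{n,g}_s|$. The $q$-measure tends to zero with $\delta$, and \eqref{eq:countable} follows. In case (b), we have $(\Lambda^{n,\eps}-q)^+((0,T])\le\operatorname{Var}(D^{n,g})_T$, and Proposition~\ref{prop:comp}(ii) applies. The last claim is case (b) with $S=(0,\infty)$ and $D^{n,g}=0$, by Lemma~\ref{lem:paths}(iii).
\end{proof}

\subsection{Relation to Existing Results}
Both \cite[Theorem 4.3]{CPS} and \cite[Theorem 4.6]{CPS} assume the existence of \emph{control variables}. These are random variables $L^n$ with values in a measurable space such that, with probability tending to one,
\[
j_t(X^n)\le\mathfrak u(L^n,t)\,\kappa\Big(\sup_{s\le t}r(X^n_s,x_0)\Big)\quad\text{for all }t>0 .
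\]
Here $x_0\in E$ is fixed, $\kappa$ is continuous and increasing, and $\mathfrak u$ is measurable with $\mathfrak u(u,s)\to0$ as $s\to t$, $s\neq t$, for all $u$ and $t>0$. The laws of the $L^n$ are either all equal, or relatively compact for setwise convergence on a separable $\sigma$-field.

\begin{proposition}\label{prop:control}
If control variables exist, then $(X^n)$ is aligned on $(0,\infty)$.
\end{proposition}

\begin{proof}
The proof of \cite[Theorem 4.3]{CPS} establishes two facts. Every subsequence of the laws $Q^n$ of $(L^n,X^n)$ has a further subsequence with a weak-strong limit $Q$, whose second marginal is $P$. Along it, all Borel functions on $\D(E)$ which are continuous in the local uniform topology are $(Q^n,Q)$-continuous. By \cite[Theorem 2.16]{JMa} and Lemma~\ref{lem:paths}(iii), statement (iii) of Theorem~\ref{theo:chara} holds for $S=(0,\infty)$.
\end{proof}

We can now compare the results.
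\begin{enumerate}
\item[-] Theorem~\ref{theo:EK} contains \cite[Theorem 4.3]{CPS}. Indeed, Proposition~\ref{prop:control} and Theorem~\ref{theo:chara} give \eqref{eq:left}, hence (E), and the remaining hypothesis of that theorem is used in \cite{CPS} precisely to derive (M).
\item[-] Theorem~\ref{theo:smg} with $S=(0,\infty)$ contains \cite[Theorem 4.6]{CPS} and shows that its moment hypothesis (ii)$'$ is superfluous. By Fatou's lemma, that hypothesis forces $\mathsf E[\|\tC_T\|^2]<\infty$. So it excludes, for instance, the strict local martingale $dX_t=X_t^2\,dW_t$, $X_0=1$, where $W$ is a Brownian motion.
\item[-] Theorem~\ref{theo:smg} with $S=\emptyset$ is \cite[Theorem IX.2.11]{JS} without the assumption that $\tC_t$ and $g*\nu_t$ are bounded. In \cite[Theorem 3.7]{CPS} this assumption was localized, for quasi-left continuous limits only.
\end{enumerate}
We do not address the version with random coefficients in \cite[Theorem 4.12]{CPS}. Our final example shows that sets $S$ between the two extremes are needed even in simple situations.

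\begin{example}\label{ex:chain}
Let $d=1$ and $h(1)=0$, and let $p\colon\R\to(0,1)$ be continuous and strictly increasing. Let $X^n$ start at zero and move only by unit jumps at the times $k/n$. Given the past, it jumps with probability $1/n$ if $k\ne n$, and with probability $p(X^n_{1-})$ if $k=n$. The limit is a Poisson process with a possible extra jump at time $1$. Its characteristics are $B=C=0$ and
\[
\nu(\omega;dt,dx)=\big(dt+p(\omega(1-))\,\delta_1(dt)\big)\,\delta_1(dx).
\]
We have $B^n=\tC^n=\tC=0$ and $\sup_s|D^{n,g}_s|\le2\|g\|_\infty/n$. Thus Corollary~\ref{coro:auto}(a) applies with $S=\{1\}$.

The theorem of Jacod and Shiryaev does not apply. For $t\ge1$ and $g(1)>0$, the function $g*\nu_t$ is $J_1$ discontinuous at every path with a unit jump at time $1$, and these paths have positive probability.

The theorems of \cite{CPS} with control variables do not apply either. Let $N\subset(0,1)$ be a compact set of irrational numbers with Lebesgue measure $|N|>0$. Every jump of $X^n$ in $N^\delta$ is a near miss, so for all small $\delta$,
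\[
\lim_{n\to\infty}P^n\big(X^n\in H(N,\delta,1)\big)=1-e^{-|N^\delta|}\ge1-e^{-|N|}>0 .
\]
Hence $(X^n)$ is not aligned on $(0,\infty)$. By Proposition~\ref{prop:control}, no control variables exist, on whatever probability spaces the processes are realized.
\end{example}

\end{document}
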